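# Non-Archimedean curves and integral points in the complement of $n$ nef and big divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levin and Wang proved that non-Archimedean entire curves, and integral points over $\mathbb Z$ or an imaginary quadratic ring, are degenerate in the complement of $n$ transversal nef divisors on an $n$-fold, under numerical conditions on each divisor. We show that bigness suffices. In characteristic zero we determine exactly when there is a uniform exceptional set. We also allow tangencies and singularities up to a sharp threshold, and we remove the rationality hypothesis on the intersection points for all ample divisors in dimension at least four. Finally, we show that $n-1$ nef and big divisors do not suffice in any dimension.

## 1. Introduction

We work in two settings, related by the dictionary of [ALW].

* **(A)** The field $k$ is algebraically closed, of any characteristic, and complete for a nontrivial non-Archimedean absolute value. An *entire curve* is a nonconstant analytic map from the affine line.
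* **(B)** The field $k$ is $\mathbb Q$ or imaginary quadratic. An *integral set* is a set of $\mathcal O_k$-integral points, as in [LW].

A variety $U$ over $k$ is **degenerate** if no entire curve in $U$, respectively no integral set, is Zariski dense. It is **uniformly degenerate** if one proper closed subset contains every entire curve, respectively all but finitely many points of every integral set.

Except in Theorem 4 and Section 7, $X$ is a geometrically integral projective variety over $k$ of dimension $n\ge2$, and $D_1,\dots,D_n$ are effective **nef and big** Cartier divisors over $k$. Put
$$D=\sum_i D_i,\qquad U=X\setminus \operatorname{Supp}D,\qquad \Sigma=\bigcap_i(\operatorname{Supp}D_i)(\bar k).$$
We call the $D_i$ *transversal* if $X$ is smooth and their local equations generate the maximal ideal at every point of $\Sigma$. Then $|\Sigma|=D_1\cdots D_n\ge1$.

### Previous results

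Levin and Wang [LW] consider transversal divisors, with $\Sigma\subset X(k)$ in setting (B). They prove:

* $U$ is degenerate if, for every $i$, either $D_i^n>1$, or $D_i^n=1$ and $K_X\cdot D_i^{n-1}<1-n$.
* $U$ is uniformly degenerate if $D_i^n>1$ for every $i$.

Garcia-Fritz and Pasten [GP] treat normal crossings divisors in setting (B) without assuming $\Sigma\subset X(k)$. Their criterion requires that $\Sigma$ not be well approximated by rational points, and they verify it using differentials or lower bounds for volumes. The Liouville bound and the bound of McKinnon and Roth [MR] give such a condition at $p\in\Sigma$ when, for every $i$, one has $D_i^n>[k(p):k]$ or $D_i^n\ge3$. We regard these transversal cases, and the case of a nontrivial Albanese variety, as known.

In setting (A), An, Cherry and Wang [ACW] obtain degeneracy from numerical relations among the boundary components. Levin [Le2] gives a second main theorem for transversal hypersurfaces of degree greater than one. Over arbitrary number fields, Huang, Levin and Xiao [HLX] and Wang and Xiao [WX] allow tangencies, for $n+1$ numerically proportional divisors through a common point.

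### New results

**Theorem 1.** *Suppose that the $D_i$ are transversal. In setting (B), suppose that $\Sigma\subset X(k)$.*

1. *$U$ is degenerate.*
2. *If $|\Sigma|\ge2$, then $U$ is uniformly degenerate.*
3. *If $\operatorname{char}k=0$, then $U$ fails to be uniformly degenerate if and only if there is a birational morphism $\beta:X\to\mathbb P^n$ with $D_i=\beta^*\{x_i=0\}$ for $1\le i\le n$.*

Part (1) removes the numerical hypothesis of [LW], apart from bigness. For example, it covers the anticanonical curve on the plane blown up in eight points, which [LW] use to show the limit of their method, together with any transversal nef and big $D_2$. Part (2) applies as soon as *one* $D_i^n$ exceeds $1$, and also when the $D_i$ are not all numerically equivalent.

To go beyond transversality, define
$$\delta=\inf_{t_1,\dots,t_n>0}\frac{(t_1D_1+\dots+t_nD_n)^n}{n^n\,t_1\cdots t_n}.$$
Up to normalization, this is Gurvits's capacity [Gu] of the volume polynomial. When $\Sigma$ is finite and $p\in\Sigma$, let $\mu_p$ be the local intersection multiplicity, that is, the Hilbert–Samuel multiplicity of the ideal generated by local equations of the $D_i$. Put $d_p=[k(p):k]$, so $d_p=1$ in setting (A).

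**Theorem 2.** *Let $X$ be possibly singular. Suppose that $\Sigma$ is finite and*
$$\mu_p\cdot\min\{d_p,\ (1+1/n)^n\}<\delta\qquad\text{for all }p\in\Sigma. \tag{1}$$
*Then $U$ is uniformly degenerate. More precisely, there are $\varepsilon>0$ and a proper closed subset $Z\subset X$ outside which*
$$N_D\ge\varepsilon h-O(1).$$
*Here $N_D$ is the counting function of $D$, and $h$ is the characteristic function or height for an ample divisor.*

If the $D_i$ are numerically proportional, for instance if they are hypersurface sections, then $\delta=D_1\cdots D_n=\sum_p\mu_p$. In that case (1) holds, whatever the tangencies and singularities, unless $\Sigma$ is a single point or a pair of conjugate points.

The threshold $\delta$ is sharp. For every $\eta>0$, even degeneracy fails if $\delta$ is replaced by $\delta+\eta$ (Example 7.1).

**Theorem 3.** *In setting (B), suppose that the $D_i$ are transversal, with no rationality condition on $\Sigma$. Then $U$ is degenerate in each of the following cases:*

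1. *$n\ge4$ and every $D_i$ is ample;*
2. *$D_i^n\ge2$ for every $i$.*

*In both cases $U$ is uniformly degenerate if no two of the $D_i$ are numerically equivalent.*

**Theorem 4.** *In either setting, for every $n\ge2$ there are smooth projective $n$-folds with $n-1$ smooth irreducible base-point-free divisors, with simple normal crossings and arbitrarily large top self-intersections, whose complement is not degenerate.*

Section 7 also shows that Theorem 1 fails without nefness, bigness or rationality, and that part (3) fails in characteristic three. We do not settle whether Theorem 3(1) holds for $n=2,3$.

The proof in [LW] looks for auxiliary sections of each $D_i$ separately. We use a linear combination of all the $D_i$ and a weighted vanishing condition, both chosen according to the ratios of the $n$ proximity functions. The sections are then used as in Runge's method [Le1], or in the filtration method of Corvaja and Zannier [CZ] and of [MR].

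## 2. Preliminaries

### Heights

Fix a projective embedding of $X$.

In setting (B), fix $\bar k\subset\mathbb C$. A *point* $x$ is an element of $X(k)$, the symbol $|\cdot|$ is the usual absolute value, and $h(x)$ is the absolute logarithmic height.

In setting (A), a *point* is a pair $x=(f,\rho)$, where $f$ is an entire curve in $X$ and $\rho\ge1$. Its coordinates are entire functions without common zeros that represent $f$. The symbol $|\cdot|$ is the multiplicative Gauss norm $|\sum a_jz^j|_\rho=\max|a_j|\rho^j$, and $h(x)=\log\|x\|$, where $\|x\|$ is the largest norm of a coordinate. Thus $h(f,\rho)\to\infty$ as $\rho\to\infty$. We write $x\notin Z$ if the image of $f$ is not contained in $Z$. Terms $O(1)$ may depend on $f$, but not on $\rho$.

If a proper closed subscheme $Y\subset X_{\bar k}$ is cut out by forms $P_j$, put
$$\lambda_Y(x)=\min_j\log\frac{\|x\|^{\deg P_j}}{|P_j(x)|}\qquad(x\notin Y).$$
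We use the following standard facts [Si, BG, ALW], all valid up to $O(1)$.

* One has $\lambda_Y\ge0$, $\lambda_\emptyset=0$ and $\lambda_{Y\cap Y'}=\min(\lambda_Y,\lambda_{Y'})$. Products of ideals give sums. If $Y\subset Y'$, then $\lambda_Y\le\lambda_{Y'}$. These functions are compatible with pullback.
* For an effective Cartier divisor $G$ over $k$, one has $h_G=\lambda_G+N_G$ with $N_G\ge0$. The function $h_G$ is additive in $G$ and depends only on its linear equivalence class.

In setting (B), $N_G$ is the sum of the local heights at the finite places. The function $N_D$ is bounded on each integral set of $U$ and on each entire curve in $U$.

By Kodaira's lemma there are constants $0<c<C$ and a proper closed set $Z_0\supset\operatorname{Supp}D$ such that
$$2c\,h(x)-O(1)\le h_{D_i}(x)\le(C-1)h(x)+O(1)\qquad(x\notin Z_0). \tag{2}$$

### Intersection numbers

For $\alpha\in\mathbb Z_{\ge0}^n$ with $\sum\alpha_i=n$, put $I(\alpha)=D_1^{\alpha_1}\cdots D_n^{\alpha_n}\in\mathbb Z$. The Khovanskii–Teissier inequalities ([La, §1.6], [Cu]) give
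$$I(\alpha)\ge\prod_i(D_i^n)^{\alpha_i/n}\ge1, \tag{3}$$
$$I(\alpha)^2\ge I(\alpha+e_i-e_j)\,I(\alpha-e_i+e_j)\qquad(\alpha_i,\alpha_j\ge1). \tag{4}$$
In particular $\Sigma\ne\emptyset$.

We also use the equality case, due to Boucksom, Favre and Jonsson [BFJ] and, over any field, to Cutkosky [Cu]. It says that two nef and big classes $G,G'$ are numerically proportional if the numbers $G^a\cdot G'^{\,n-a}$, $0\le a\le n$, form a geometric progression.

**Lemma 2.1.** *If $I$ attains its minimum at $\alpha$, then the $D_i$ with $\alpha_i>0$ are numerically equivalent.*

*Proof.* By (4), moving one unit from a positive coordinate of a minimizer to another positive coordinate gives a minimizer. Fix $i\ne j$ with $\alpha_i,\alpha_j>0$. Move all units in the other coordinates to $i$, and then move units between $i$ and $j$ in either direction. This shows that the numbers $D_i^aD_j^{n-a}$, $0\le a\le n$, are all equal. So $D_i$ and $D_j$ are proportional and have the same volume. ∎

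**Lemma 2.2.** *One has*
$$\delta\ge1+\frac{n!}{n^n}(D_1\cdots D_n-1), \tag{5}$$
$$\delta\ge\Big(\prod_{(i_1,\dots,i_n)\in\{1,\dots,n\}^n}(D_{i_1}\cdots D_{i_n})\Big)^{1/n^n}. \tag{6}$$

*Proof.* By (3),
$$\Big(\sum t_iD_i\Big)^n\ge\Big(\sum t_i\Big)^n+n!\,(D_1\cdots D_n-1)\prod t_i.$$
Since $(\sum t_i)^n\ge n^n\prod t_i$, this gives (5). For (6), expand $(\sum t_iD_i)^n$ into $n^n$ terms and apply the inequality of arithmetic and geometric means. ∎

## 3. Proof of Theorem 2

Let $w\in\mathbb Q_{>0}^n$ and $W=w_1\cdots w_n$. For an integer $j\ge1$, let $Y(w,j)$ be the scheme-theoretic intersection of the divisors $\sum\alpha_iD_i$ with $\alpha\in\mathbb Z_{\ge0}^n$ and $w\cdot\alpha\ge j$. Finitely many $\alpha$ suffice to define it, and its support is $\Sigma$. Let $Y_p(w,j)\subset X_{\bar k}$ be its component at $p$, which is defined over $k(p)$.

**Lemma 3.1.** *For fixed $w$,*
$$\operatorname{length}Y_p(w,j)\le\frac{\mu_p\,j^n}{n!\,W}+O(j^{n-1}).$$

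*Proof.* Local equations $y_1,\dots,y_n$ of the $D_i$ form a system of parameters of the complete local ring $\widehat{\mathcal O}$ at $p$. So $\widehat{\mathcal O}$ is a finite module over $R=\bar k[[y_1,\dots,y_n]]$, of rank $\mu_p$ [Ma, Theorem 14.8]. Choose a submodule $R^{\mu_p}\subset\widehat{\mathcal O}$ with torsion quotient $T$. For $J=(y^\alpha:w\cdot\alpha\ge j)\subset R$,
$$\operatorname{length}(\widehat{\mathcal O}/J\widehat{\mathcal O})\le\mu_p\operatorname{length}(R/J)+\operatorname{length}(T/JT).$$
Counting lattice points gives $\operatorname{length}(R/J)=j^n/(n!\,W)+O(j^{n-1})$. The last term is $O(j^{n-1})$, because $\dim T\le n-1$ and $J\supset\mathfrak m_R^{\lceil j/\min w_i\rceil}$. ∎

Say that a point $x\notin Z_0$ has *type $(w,p)$* if
$$h(x)\ge0,\qquad \lambda_{D_i}(x)\ge w_ih(x)\ \text{ for all }i,\qquad \lambda_p(x)=\max_{p'\in\Sigma}\lambda_{p'}(x).$$
For such $x$ and $p'\ne p$, we have $\lambda_{p'}(x)=\min(\lambda_p(x),\lambda_{p'}(x))=O(1)$. Hence $\lambda_{Y_{p'}(w,j)}(x)=O(1)$ for fixed $j$. It follows that
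$$\lambda_{Y_p(w,j)}(x)=\lambda_{Y(w,j)}(x)+O(1)\ge j\,h(x)-O(1). \tag{7}$$

By (1), we can fix a rational number $\tau>1$ such that
$$\tau^n\mu_p\min\{d_p,(1+1/n)^n\}<\delta\qquad\text{for all }p\in\Sigma.$$
This number does not depend on $w$. Put
$$L_w=\frac1n\sum_i\frac{D_i}{w_i}.$$

**Proposition 3.2.** *For each $w$ and $p$ there is a proper closed set $Z_{w,p}$ such that every point $x\notin Z_{w,p}$ of type $(w,p)$ satisfies*
$$h_{L_w}(x)\ge\tau h(x)-O(1).$$

*Proof.* Write $L=L_w$. The definition of $\delta$ gives $L^n\ge\delta/W$. Let $m$ be large and sufficiently divisible. Since $L$ is nef, asymptotic Riemann–Roch gives
$$M:=h^0(X,mL)\ge\frac{\delta\,m^n}{n!\,W}-o(m^n). \tag{8}$$

*Case 1: $\tau^n\mu_pd_p<\delta$.* This always holds in setting (A). The union of the conjugates of $Y_p(w,\tau m)$ is defined over $k$. By Lemma 3.1 and (8), its length is less than $M$ for large $m$. So it is contained in a divisor $G\in|mL|$ defined over $k$. For $x\notin G$ of type $(w,p)$, inequality (7) gives
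$$m\,h_L(x)\ge\lambda_G(x)-O(1)\ge\tau m\,h(x)-O(1).$$

*Case 2: we are in setting (B), and $\tau<\frac n{n+1}\sigma$, where $\sigma=(\delta/\mu_p)^{1/n}$.*

If $k=\mathbb Q$ and $p$ is not real, then $\lambda_p$ is bounded on the compact set $X(\mathbb R)$. Then (7) bounds $h(x)$, and there is nothing to prove. So assume that $k(p)$ lies in the archimedean completion $k_\infty$.

For $1\le j\le\sigma m$, let $V_j\subset H^0(X,mL)\otimes_kk(p)$ be the space of sections vanishing on $Y_p(w,j)$. These spaces decrease with $j$. By Lemma 3.1 and (8), uniformly in $j$,
$$\frac{\dim V_j}{M}\ge1-\Big(\frac j{\sigma m}\Big)^n-o(1).$$
Summing over $j$, we can fix $m$ so large that
$$\sum_j\dim V_j\ge\Big(\frac n{n+1}\sigma-o(1)\Big)mM\ge\tau m(M+1).$$
Choose a basis $s_1,\dots,s_M$ adapted to this filtration, and put $G_\nu=\operatorname{div}s_\nu$. Let $j_\nu$ be the largest $j$ with $s_\nu\in V_j$, or $0$ if there is none. Then $\sum_\nu j_\nu=\sum_j\dim V_j$. By (7), points of type $(w,p)$ outside the $G_\nu$ satisfy
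$$\sum_\nu\lambda_{G_\nu}(x)\ge\tau m(M+1)h(x)-O(1). \tag{9}$$

Let $F$ be the base scheme of $|mL|$, and let $\phi:X\setminus F\to\mathbb P^{M-1}$ be given by a $k$-basis of sections. The $s_\nu$ correspond to independent hyperplanes $H_\nu$ with algebraic coefficients in $k_\infty$. The Subspace Theorem [BG, Theorem 7.2.2] gives
$$\sum_\nu\lambda_{H_\nu}(y)\le(M+1)h(y)+O(1)$$
for all $y\in\mathbb P^{M-1}(k)$ outside finitely many hyperplanes. No hyperplane contains the image of $\phi$. Functoriality on the blow-up of $F$ gives
$$\lambda_{G_\nu}=\lambda_{H_\nu}\circ\phi+\lambda_F+O(1),\qquad m\,h_L\ge h\circ\phi+\lambda_F-O(1).$$
Therefore, outside a proper closed set,
$$\sum_\nu\lambda_{G_\nu}(x)\le(M+1)h(\phi(x))+M\lambda_F(x)+O(1)\le m(M+1)h_L(x)+O(1).$$
Comparison with (9) proves the proposition. ∎

*Proof of Theorem 2.* Choose $\eta>0$ with $1+\eta<\tau$. Choose a finite set $\mathcal W\subset\mathbb Q_{>0}^n$ such that every $a\in[c,C]^n$ satisfies
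$$w_i\le a_i\le(1+\eta)w_i\qquad(1\le i\le n) \tag{10}$$
for some $w\in\mathcal W$. Let $w_{\min}$ be the least coordinate occurring in $\mathcal W$. Choose $0<\varepsilon<c$ with
$$1+\eta+\varepsilon/w_{\min}<\tau.$$
Let $Z$ be the union of $Z_0$ and the finitely many sets $Z_{w,p}$ with $w\in\mathcal W$ and $p\in\Sigma$.

Suppose that $x\notin Z$ and $N_D(x)\le\varepsilon h(x)$. We claim that $h(x)\le O(1)$. We have $N_{D_i}(x)\le\varepsilon h(x)+O(1)$ for each $i$. If $h(x)$ is large, then (2) shows that $a_i=\lambda_{D_i}(x)/h(x)$ lies in $[c,C]$. Choose $w$ as in (10). Then $x$ has type $(w,p)$ for some $p$, so
$$
\begin{aligned}
\tau h(x)-O(1)\le h_{L_w}(x)&=\frac1n\sum_i\frac{\lambda_{D_i}(x)+N_{D_i}(x)}{w_i}+O(1)\\
&\le\Big(1+\eta+\frac{\varepsilon}{w_{\min}}\Big)h(x)+O(1).
\end{aligned}
$$
This proves the claim. Since $N_D$ is bounded below, $N_D\ge\varepsilon h-O(1)$ outside $Z$.

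An entire curve in $U$ has bounded $N_D$ and unbounded $h$, so it lies in $Z$. The part of an integral set outside $Z$ has bounded height, so it is finite. ∎

## 4. Two reductions

In this section the $D_i$ are transversal. Both lemmas follow known arguments; compare [ACW] and [GP].

**Lemma 4.1.** *If the Albanese variety of $X$ is nontrivial, then $U$ is uniformly degenerate.*

*Proof.* We may assume $X(k)\ne\emptyset$. Then there is a nonconstant $k$-morphism $a:X\to A$ to an abelian variety. Put $Z=Z_0\cup a^{-1}(a(\Sigma))$. Let $x\notin Z$ run over an entire curve in $U$ or an integral set. The scheme $\bigcap D_i$ is reduced, so by (2),
$$2c\,h(x)-O(1)\le\min_i\lambda_{D_i}(x)\le\lambda_{a(\Sigma)}(a(x))+O(1).$$

In setting (A), every analytic map from the affine line to $A$ is constant [Ch]. So the right side is bounded.

In setting (B), we use the approximation theorem on abelian varieties [Se, §7.3]. For $b\in A(\bar k)$ and $\eta>0$, it gives $\lambda_b(y)\le\eta h(y)+O(1)$ for $y\in A(k)\setminus\{b\}$. So the right side is at most $c\,h(x)+O(1)$.

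In both settings $h(x)$ is bounded, which proves the lemma. ∎

**Lemma 4.2.** *Suppose that the Albanese variety is trivial and that $D_i\equiv D_j$ with $i\ne j$. Then $q(D_i-D_j)=\operatorname{div}u$ for some $q\ge1$ and some nonconstant $u\in k(X)$. The function $u$ is constant on each entire curve in $U$ and takes finitely many values on each integral set. In particular $U$ is degenerate.*

*Proof.* The Picard variety is trivial, so numerically trivial line bundles on $X_{\bar k}$ are torsion. The map $\operatorname{Pic}X\to\operatorname{Pic}X_{\bar k}$ is injective, so $u$ exists over $k$. It is nonconstant because $D_i\ne D_j$ near $\Sigma$, and it is a unit on $U$.

A non-Archimedean entire function without zeros is constant. On an integral set, $u$ and $u^{-1}$ have bounded denominators. Since $\mathcal O_k$ is discrete in $\mathbb C$, the values of $u$ are then bounded, and so finite in number. ∎

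## 5. Proof of Theorem 1

Here $\mu_p=d_p=1$. If $|\Sigma|\ge2$, then $\delta>1$ by (5), and Theorem 2 proves part (2).

By part (2) and Lemma 4.1, $U$ is uniformly degenerate unless $\Sigma=\{p\}$ and the Albanese variety is trivial. Assume that both hold. Then $I(1,\dots,1)=1$ is the minimum of $I$. By Lemma 2.1 all the $D_i$ are numerically equivalent, and Lemma 4.2 proves part (1).

For the "only if" direction of part (3), keep these assumptions and let $\operatorname{char}k=0$. Choose $q$ so that the $qD_i$ are linearly equivalent. Let $\pi:\widetilde X\to X$ be the blow-up of $p$, with exceptional divisor $E\cong\mathbb P^{n-1}$, and put $G_i=\pi^*D_i-E$. The $G_i$ are effective, have empty intersection, and cut out the coordinate hyperplanes $H_i$ of $E$. So the $qG_i$ define a morphism
$$\psi:\widetilde X\to\mathbb P^{n-1},$$
whose restriction to $E$ is finite of degree $q^{n-1}$. By Lemma 4.2, each entire curve in $U$ lies in one fibre of $\psi$, and each integral set lies in finitely many fibres.

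Let $\widetilde X\xrightarrow{g}T\xrightarrow{\nu}\mathbb P^{n-1}$ be the Stein factorization. The variety $T$ is normal, and $g|_E$ is finite and surjective. Put $b=\deg\nu$ and $e=\deg(g|_E)$, so that $eb=q^{n-1}$. By generic smoothness, over a dense open set $V\subset\mathbb P^{n-1}$ each geometric fibre of $\psi$ is a disjoint union of $b$ smooth curves of one genus $\gamma$. Each of these curves meets $E$.

*Suppose that $\gamma\ge1$.* These curves contain no entire curve, by [Ch] applied to their Jacobians. Each contains only finitely many points of an integral set, by Siegel's theorem. So $U$ is uniformly degenerate, with exceptional set $\pi(\psi^{-1}(\mathbb P^{n-1}\setminus V))$.

*Suppose that $\gamma=0$.* Adjunction on a general fibre gives $K_{\widetilde X}\cdot(qG_1)^{n-1}=-2b$, that is,
$$K_{\widetilde X}\cdot G_1^{n-1}=-2/e.$$
Also $G_1^n=0$. By Hirzebruch–Riemann–Roch,
$$\sum_{j=0}^{n-1}(-1)^j\binom{n-1}{j}\chi(\mathcal O(-jG_1))=-\tfrac12\big(K_{\widetilde X}+(n-1)G_1\big)\cdot G_1^{n-1}=\frac1e.$$
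The left side is an integer, so $e=1$. As $T$ is normal, $g|_E$ is an isomorphism.

Identify $T$ with $E$. Then $\nu=\psi|_E$, so $qG_i=g^*(qH_i)$, and hence $G_i=g^*H_i$. In particular the $D_i$ are the divisors of sections $s_1,\dots,s_n$ of one line bundle $\mathcal L$.

The morphism $g$ is a surjection of smooth projective varieties in characteristic zero, with geometric generic fibre $\mathbb P^1$. By Kollár's theorem [Ko, Theorem 7.1], $R^1g_*\mathcal O_{\widetilde X}=0$. Thus
$$H^1(\widetilde X,\mathcal O(G_1))=H^1(\mathbb P^{n-1},\mathcal O(1))=0.$$
The exact sequence
$$0\to\mathcal O(G_1)\to\pi^*\mathcal L\to\mathcal O_E\to0$$
now gives a section $s_0$ of $\mathcal L$ with $s_0(p)\ne0$. So $\beta=(s_0:\dots:s_n)$ is a morphism $X\to\mathbb P^n$ of degree $\mathcal L^n=1$, and $D_i=\beta^*\{x_i=0\}$.

Conversely, suppose that such a $\beta$ exists. For general $a\in(k^*)^n$, the map $z\mapsto(z:a_1:\dots:a_n)$ lifts to an embedding $\mathbb A^1\to U$. Each lift is an entire curve in setting (A) and carries an infinite integral set in setting (B). Their union is Zariski dense, so $U$ is not uniformly degenerate. ∎

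## 6. Proof of Theorem 3

If two of the $D_i$ are numerically equivalent, then $U$ is degenerate by Lemmas 4.1 and 4.2. Assume that no two are. By Theorem 2 it suffices to prove
$$\delta>(1+1/n)^n.$$
Note that $(1+1/n)^n<2.72$ for all $n$.

**Part (2).** By (3), $I\ge2$. By Lemma 2.1, $I(\alpha)\ge3$ whenever $\alpha$ has at least two nonzero coordinates. So (6) gives
$$\delta\ge3\,(2/3)^{n^{1-n}}.$$
For $n=2$ this equals $\sqrt6>9/4$. For $n\ge3$ it is at least $3(2/3)^{1/9}>2.8$.

**Part (1).** By Lemma 2.1, $I(\alpha)\ge2$ whenever $\alpha$ has at least two nonzero coordinates. We claim that $I(\alpha)\ge3$ whenever it has at least three.

Suppose instead that $I(\alpha)=2$, and choose $i\ne j$ with $\alpha_i,\alpha_j>0$. Both vectors $\alpha\pm(e_i-e_j)$ have at least two nonzero coordinates. So (4) forces $I=2$ at both.

Cut $X_{\mathbb C}$ by general very ample multiples of the $n-2$ ample divisors indexed by $\alpha-e_i-e_j$. On the resulting smooth surface $S$ we have $D_i^2=D_iD_j=D_j^2$. The Hodge index theorem gives $(D_i-D_j)|_S\equiv0$. By the Lefschetz hyperplane theorem, $H^2(X_{\mathbb C},\mathbb Q)\to H^2(S,\mathbb Q)$ is injective. So $D_i\equiv D_j$, a contradiction. This proves the claim.

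Now apply (6). For $n=4$, of the $256$ index tuples, $84$ take exactly two values and $168$ take at least three. Therefore
$$\delta\ge(2^{84}3^{168})^{1/256}>2.5>(5/4)^4.$$
For $n\ge5$, the proportion of tuples taking at most two values is at most $r_n=\binom n2(2/n)^n$, so $\delta\ge3^{1-r_n}$.

* For $n=5$, we have $r_5=0.1024$, and $\delta>2.6>(6/5)^5$.
* For $n\ge6$, we have $r_n\le2(2/n)^{n-2}\le2/81$, and $\delta>2.9$. ∎

## 7. Sharpness

### Proof of Theorem 4

Put $r=n-1$ and $X_0=\mathbb P^r\times\mathbb P^1$, with coordinates $(x_0:\dots:x_r)$ and $(s:t)$. Fix $d\ge2$ and distinct $c_1,\dots,c_r\in k$, taken in $\mathbb Z$ in setting (B). For $1\le i\le r$, put
$$A_i=\{s^dx_{i-1}-t^dx_i=0\},\qquad F_i=\{t=c_is\}.$$
In every fibre over $\mathbb P^1$, the $A_i$ are independent hyperplanes. So $\sum A_i+\sum F_i$ has simple normal crossings.

Let $\pi:X\to X_0$ be the blow-up of the disjoint strata $A_i\cap F_i$, with exceptional divisors $E_i$. Put $D_i=\pi^*A_i-E_i$. These divisors are smooth and irreducible and have simple normal crossings.

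The scheme $A_i\cap F_i$ is cut out by forms of bidegrees $(1,0)$ and $(0,1)$, so $|D_i|$ is base-point-free. Since $E_i\le\pi^*F_i$, the class $D_i-\pi^*\mathcal O(1,d-1)$ is effective. Hence
$$D_i^n=\operatorname{vol}(D_i)\ge n(d-1).$$

Define a dominant rational map $\mathbb A^{r+2}\dashrightarrow X$, with source coordinates $(t,u_1,\dots,u_r,x_r)$, by
$$s=1,\qquad x_{i-1}=u_i+t^dx_i.$$
Substitute integers, or entire functions, such that
$$u_i\ \text{ divides }\ t-c_i\ne0\qquad(1\le i\le r). \tag{11}$$
At every prime, or every point of the affine line, the order of contact with $A_i$ is then at most the order of contact with $F_i$. The order of contact with $E_i$ is the minimum of the two. So the order of contact with $D_i$ is zero. We obtain an integral set, or an entire curve, in $X\setminus\bigcup D_i$. It remains to find solutions of (11) that are Zariski dense in $\mathbb A^{r+2}$.

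In setting (B), let the $u_i$ be any distinct primes and let $x_r$ be any integer. By the Chinese remainder theorem, $t$ can range over an infinite arithmetic progression. These solutions are dense.

In setting (A), let $t=u_0$ be a transcendental entire function of $z$. Each $t-c_i$ has infinitely many zeros, tending to infinity. Choose successively infinite sets $S_i$ of these zeros, of absolute value at least one, and put
$$u_i=\prod_{a\in S_i}(1-z/a).$$
Then $\log|u_i|_\rho/\log\rho\to\infty$, and
$$\log|u_i|_\rho\le\#\{a\in S_i:|a|\le\rho\}\cdot\log\rho.$$
By taking $S_i$ sparse enough, we arrange that $\log|u_i|_\rho=o(\log|u_{i-1}|_\rho)$. Put $x_r=z$. In any nonzero polynomial in $t,u_1,\dots,u_r,z$, one term has strictly larger norm than all the others for large $\rho$. So these functions are algebraically independent. ∎

### The other hypotheses

**Example 7.1 (the threshold in Theorem 2).** On $\mathbb P^1\times\mathbb P^1$, with coordinates $(x:y)$ and $(s:t)$, fix $m\ge1$. Let $D_1,D_2$ be defined by
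$$P_1=s^mx+t^my,\qquad P_2=tP_1+s^{m+1}y.$$
They are smooth very ample curves of types $(1,m)$ and $(1,m+1)$. They meet only at the rational point $p=\{s=y=0\}$, so $\mu_p=2m+1$. On a surface, $\delta=\frac12\big(D_1D_2+\sqrt{D_1^2D_2^2}\big)$. Hence
$$\mu_p-\delta=m+\tfrac12-\sqrt{m(m+1)}\longrightarrow0\qquad(m\to\infty).$$

For $(s,w)\in\mathbb A^2$, put
$$y=1+s^mw,\qquad t=1-s^{m+1}y,\qquad x=(1-t^my)/s^m.$$
These are polynomials in $s,w$, and they satisfy $P_1=P_2=1$. A point of $U$ has only one system of bihomogeneous coordinates with $P_1=P_2=1$. So the resulting morphism $\mathbb A^2\to U$ is injective where $s\ne0$, and hence dominant. Thus $U$ is not degenerate in either setting.

**Example 7.2 (bigness and nefness).** The complement of the $n$ nef divisors at infinity in $(\mathbb P^1)^n$ is $\mathbb A^n$. So bigness cannot be dropped.

For nefness, take the smooth toric surface with rays
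$$(1,0),\ (0,1),\ (-1,1),\ (-2,1),\ (1,-1).$$
The last three rays give a chain of curves $C_1,C_2,C_3$ with self-intersections $-2,0,1$ and complement $\mathbb A^2$. The divisor $D_1=C_1+C_2$ is big, because $(C_1+2C_2)^2=2$. The divisor $D_2=C_3$ is nef and big. They meet transversally, and $U=\mathbb A^2$.

**Example 7.3 (rationality).** Let $k=\mathbb Q$, and blow up $\mathbb P^2$ at the affine origin. Let $D_1$ be the line at infinity and $D_2$ the strict transform of the conic $x^2-2y^2=x$. They are nef, with $D_1^2=1$ and $D_2^2=3$. They meet transversally in two conjugate points.

With $z=x-x^2+2y^2$, $u=x/z$ and $v=y/z$, the complement is the affine surface
$$z(u^2-2v^2)=u-1.$$
Each solution of $u^2-2v^2=1$ with $u>1$ gives an integer point with $z=u-1$. The fibre over this value of $z$ is the conic
$$(2zu-1)^2-2(2zv)^2=1-4z.$$
Multiplying by units of $\mathbb Z[\sqrt2]$ of norm one that are congruent to $1$ modulo $2z$ gives infinitely many integer points on it. So the integer points are dense.

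Thus rationality cannot be dropped from Theorem 1, and the bound $2$ in Theorem 3(2) cannot be lowered for surfaces. Harpaz [Ha] found this contrast between split and nonsplit boundaries for log K3 surfaces of this kind.

**Example 7.4 (uniformity in Theorem 3).** Over $\mathbb Q$, take the quadric $y_1^2-2y_2^2=x_1^2+\dots+x_n^2$ and $D_i=\{x_i=0\}$, so $D_i^n=2$. Given a rational point of $U$, multiply $y_1+y_2\sqrt2$ by the units of norm one. This gives an infinite integral set on a conic through that point. Rational points are dense, so $U$ is not uniformly degenerate.

**Example 7.5 (positive characteristic).** In setting (A) with $\operatorname{char}k=3$, let $X$ be the minimal resolution of
$$\{y^2=x^3+s^5t\}\subset\mathbb P(1,1,2,3),$$
with coordinates $(s:t:x:y)$. Let $D_1,D_2$ be the pullbacks of $\{s=0\}$ and $\{t=0\}$. They are nef and big and meet transversally in one point. The entire curves
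$$z\mapsto(1:a^3:z^2-a:z^3),\qquad a\in k^*,$$
cover $U$. The general member of the pencil spanned by $D_1$ and $D_2$ is a cuspidal cubic, of arithmetic genus one. So the $D_i$ are not pullbacks of lines under a birational morphism to $\mathbb P^2$, and Theorem 1(3) fails.
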